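# A direct proof that Mathias–Prikry forcings of tall summable ideals are bi-embeddable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodounský, Guzmán and Hrušák proved that the Mathias–Prikry forcings of any two tall summable ideals completely embed into each other. We give a short, self-contained proof by writing down a projection between the posets. We also show that the theorem is sharp: continuum many of these forcings are pairwise inequivalent, which answers a question of the same authors. An appendix gives a short proof of their theorem on eventually different reals.

## 1. Introduction

Filters and ideals are proper, filters contain the cofinite sets, and ideals contain the finite sets. The filter dual to an ideal $\mathcal I$ is $\mathcal I^*$. We write $a<b$ if every element of $a$ is smaller than every element of $b$.

For $\mu:\omega\to[0,\infty)$ put $\mu(A)=\sum_{n\in A}\mu(n)$. An ideal is *summable* if it equals $\{A:\mu(A)<\infty\}$ for some such $\mu$. It is *tall* if every infinite set has an infinite subset in the ideal.

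The Mathias–Prikry forcing $\mathbb M(\mathcal F)$ of a filter $\mathcal F$ consists of the pairs $(s,F)$ with $s$ finite, $F\in\mathcal F$ and $s<F$, ordered by
$$(t,G)\le(s,F)\iff s\subseteq t\subseteq s\cup F\ \text{ and }\ G\subseteq F.$$
In [1] the requirement $s<F$ is omitted. Our poset is dense in that one, so the two have the same Boolean completion $\mathrm{RO}(\mathbb M(\mathcal F))$.

The main theorem is the following.

**Theorem 1** (Chodounský–Guzmán–Hrušák [1, Theorem 8]). *If $\mathcal I$ and $\mathcal J$ are tall summable ideals, then $\mathrm{RO}(\mathbb M(\mathcal I^*))$ completely embeds into $\mathrm{RO}(\mathbb M(\mathcal J^*))$.*

### The known proof

The only earlier proof I know is the original one. It has five ingredients.

1. An observation of Farah [2] gives a Rudin–Blass reduction of $\mathcal I$ to a restriction of $\mathcal J$.
2. A weakening of genericity, being *Mathias like*, is introduced and shown to pass to images under such reductions [1, Lemma 6].
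3. A Cohen generic subset of a Mathias like real is Mathias generic. This is [1, Proposition 4], and is implicit in Hrušák–Minami [3].
4. The forcing $\mathbb M(\mathcal J^*)$ is split into a product whose second factor supplies the Cohen real.
5. The resulting embeddings, defined only below conditions, are glued along a countable maximal antichain [1, Corollary 5].

### What is new

Ingredients 2–5 can be discarded, because the image of the generic real is already generic. We choose finite blocks of suitable weights, and show that recording which blocks a condition meets is a projection onto all of $\mathbb M(\mathcal I^*)$.

The choice of blocks is Farah's observation, which we prove where it is needed. Pushing conditions forward along a map is a familiar device for Prikry-type forcings; the point is that here it suffices by itself. The proof uses no names, generic extensions, Cohen reals or chain conditions, and it gives the embedding explicitly. Section 2 contains the entire proof.

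The authors of [1] ask whether these forcings are in fact all equivalent [1, Question 9]. To my knowledge this has remained open. Section 3 gives a negative answer.

**Theorem 2.** *There are $2^{\aleph_0}$ tall summable ideals whose Mathias–Prikry forcings are pairwise inequivalent. Indeed, no two of these forcings have a generic extension in common.*

The appendix reproves the other principal theorem of [1]. Sections 2 and 3 and the appendix are independent of one another.

## 2. Proof of Theorem 1

Let $\mu$ and $\nu$ be weights defining $\mathcal I$ and $\mathcal J$. Adding $2^{-i}$ to $\mu(i)$ does not change $\mathcal I$, so assume $\mu(i)>0$ for all $i$. We have $\nu(\omega)=\infty$ because $\mathcal J$ is proper. We have $\nu(n)\to0$ because $\mathcal J$ is tall and no infinite subset of $\{n:\nu(n)\ge\varepsilon\}$ lies in $\mathcal J$.

**The blocks.** Choose finite intervals $P_0<P_1<\cdots$ with
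$$\mu(i)\le\nu(P_i)\le2\mu(i).\tag{1}$$
To do so, start $P_i$ beyond the earlier intervals and so far out that all remaining $\nu$-weights are at most $\mu(i)$. End it as soon as its weight reaches $\mu(i)$. For $X,Y\subseteq\omega$ put
$$f(X)=\{i:X\cap P_i\ne\emptyset\},\qquad P(Y)=\bigcup_{i\in Y}P_i .$$
If $F\in\mathcal J^*$ then $f(F)\in\mathcal I^*$, since (1) gives $\mu(\omega\setminus f(F))\le\nu(\omega\setminus F)$.

**The projection.** Let $D$ be the set of $(s,F)\in\mathbb M(\mathcal J^*)$ with $f(s)<f(F)$. It is dense, since we can always delete a long initial segment of $F$. Define
$$\pi:D\to\mathbb M(\mathcal I^*),\qquad \pi(s,F)=(f(s),f(F)).$$
As $f$ preserves unions and inclusions, $\pi$ preserves order.

We claim that every $(u,H)\le\pi(s,F)$ is the image of an extension of $(s,F)$ in $D$. Put
$$t=s\cup(F\cap P(u)),\qquad G=\{n\in F\setminus P(\omega\setminus H):\ t<\{n\}\}.$$
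By (1), $\nu(P(\omega\setminus H))\le2\mu(\omega\setminus H)<\infty$. So $G\in\mathcal J^*$, and $(t,G)$ is a condition extending $(s,F)$. Since $f(s)\subseteq u\subseteq f(s)\cup f(F)$, we have
$$f(t)=f(s)\cup(f(F)\cap u)=u.$$
Clearly $f(G)\subseteq H$. Conversely, let $i\in H$. The set $F\cap P_i$ is nonempty because $H\subseteq f(F)$. It lies above $t$ because $s<F$ and $u<H$, so it is contained in $G$. Hence $f(G)=H$. Thus $(t,G)\in D$ and $\pi(t,G)=(u,H)$, proving the claim.

In particular $\pi$ is onto, since $\pi(\emptyset,\omega)=(\emptyset,\omega)$ is the greatest condition.

**The embedding.** A surjective projection always induces a complete embedding; here is the standard argument. Give both posets the topology whose open sets are the downward closed sets. Then $\pi$ is continuous because it preserves order, and open by the claim. So taking preimages commutes with interior and closure, as well as with unions and complements. Therefore
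$$U\mapsto\pi^{-1}[U]$$
is a complete Boolean homomorphism from $\mathrm{RO}(\mathbb M(\mathcal I^*))$ to $\mathrm{RO}(D)\cong\mathrm{RO}(\mathbb M(\mathcal J^*))$. It is injective because $\pi$ is onto. ∎

The proof does not use tallness of $\mathcal I$. In terms of generic reals, it says that if $x$ is $\mathbb M(\mathcal J^*)$-generic, then $\{i:x\cap P_i\neq\emptyset\}$ is $\mathbb M(\mathcal I^*)$-generic.

## 3. Sharpness: proof of Theorem 2

Let $n_0=0$, $n_{k+1}=n_k+2^{n_k+k}$ and $K_k=[n_k,n_{k+1})$. Give each $j\in K_k$ the weight $w(j)=2^{-n_k-k}$. Then $w$ is nonincreasing, $w(j)\to0$, and $w(K_k)=1$. For infinite $S\subseteq\omega$ put
$$E_S=\bigcup_{k\in S}K_k,\qquad \mathcal F_S=\{F\subseteq E_S: w(E_S\setminus F)<\infty\}.$$
This filter is dual to a tall summable ideal on $E_S$. The increasing enumeration of $E_S$ transfers the ideal and its forcing to $\omega$.

Recall that the generic real $x$ is the union of the first coordinates (*stems*) of the conditions in the generic filter. That filter equals $\{(s,F):s\subseteq x\subseteq s\cup F\}$. Also, $x\setminus F$ is finite for every $F\in\mathcal F_S$. In particular, $x$ has finite intersection with every ground model set of finite weight.

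The next lemma says that long gaps in $x$ produce long gaps, starting at the same place, in every set of the extension that has this last property.

**Lemma.** *Let $x$ be $\mathbb M(\mathcal F_S)$-generic over $V$. Let $y\in V[x]$ be a subset of $\omega$ having finite intersection with every $B\in V$ such that $w(B)<\infty$. Then there is $h\in\omega^\omega\cap V$, with $h(m)\ge m$, such that for all sufficiently large $k$ and all $m$,*
$$x\cap[n_k,h(m))=\emptyset\ \Longrightarrow\ y\cap[n_k,m)=\emptyset .$$

The use of a pseudo-intersection in the second half of the proof is in the spirit of the continuous reading of names in [4].

*Proof.* Fix a name $\dot y$ for $y$. Say that a finite $s\subseteq E_S$ *rejects* $j$ if some condition $(s,F_{s,j})$ forces $j\notin\dot y$. Fix such witnesses $F_{s,j}$ in $V$. We first show that
$$\text{for all sufficiently large }k,\quad x\cap n_k\text{ rejects every }j\ge n_k.\tag{2}$$

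In $V$, for each $k$ and each $s\subseteq E_S\cap n_k$, pick one $j\ge n_k$ that $s$ does not reject, if there is one. The set $B$ of picked numbers satisfies
$$w(B)\le\sum_k2^{n_k}2^{-n_k-k}<\infty.$$
So some $(s_0,F_0)$ in the generic filter forces $\dot y\cap B\subseteq\ell$, for some $\ell\in\omega$. Suppose $n_k\ge\ell$ and $s_0\subseteq n_k$. Then $(x\cap n_k,F_0\setminus n_k)$ extends $(s_0,F_0)$, so $x\cap n_k$ rejects every member of $B\setminus n_k$. Hence no number was picked for the pair $(k,x\cap n_k)$. This proves (2).

Next, in $V$, list the countably many sets $E_S\setminus F_{s,j}$. Delete a finite part of the $i$-th one so that the remainder has weight at most $2^{-i}$. Let $F_*$ be the complement in $E_S$ of the union of the remainders. Then $F_*\in\mathcal F_S$, and each $F_*\setminus F_{s,j}$ is finite. Choose $h(m)\ge m$ such that
$$F_*\setminus h(m)\subseteq F_{s,j}\quad\text{whenever }s\subseteq m,\ j<m,\text{ and }s\text{ rejects }j.$$

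Let $k$ be so large that (2) applies and $x\setminus n_k\subseteq F_*$. Put $s=x\cap n_k$. Suppose $x\cap[n_k,h(m))=\emptyset$ and $j\in[n_k,m)$. Then $s$ rejects $j$, and
$$x\setminus s\subseteq F_*\setminus h(m)\subseteq F_{s,j}.$$
So $(s,F_{s,j})$ is in the generic filter, and $j\notin y$. ∎

*Proof of Theorem 2.* There is an almost disjoint family of $2^{\aleph_0}$ infinite subsets of $\omega$. So it suffices to show that $\mathbb M(\mathcal F_S)$ and $\mathbb M(\mathcal F_T)$ have no common generic extension when $S\setminus T$ is infinite.

Suppose $V[x]=V[y]$, where $x$ and $y$ are the respective generic reals. The Lemma gives a function $h$ for the pair $(x,y)$ and a function $g$ for the pair $(y,x)$.

Every $F\in\mathcal F_S$ meets $K_k$ for all but finitely many $k\in S$, because $w(K_k)=1$. So any condition $(s,F)$ has, for arbitrarily large $k\in S\setminus T$, an extension
$$\bigl(s\cup\{i\},\ F\setminus h(g(n_{k+1}))\bigr)\qquad\text{with }i\in F\cap K_k.$$
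By genericity, there are arbitrarily large $k\in S\setminus T$ such that $x$ meets $K_k$ and misses $[n_{k+1},h(g(n_{k+1})))$.

Take such a $k$ large enough for both applications of the Lemma. By the choice of $h$, the set $y$ misses $[n_{k+1},g(n_{k+1}))$. It also misses $K_k$, since $k\notin T$. Thus $y$ misses $[n_k,g(n_{k+1}))$. By the choice of $g$, the set $x$ misses $[n_k,n_{k+1})=K_k$, a contradiction. ∎

## Appendix. Eventually different reals

Fix a filter $\mathcal F$ on $\omega$. A family of nonempty finite sets is *universal* if every $F\in\mathcal F$ includes a member of it, and hence infinitely many members. These are the positive sets of the filter $\mathcal F^{<\omega}$. (Allowing the empty set would add only trivial instances of (b) and (c) below.) A real in $\omega^\omega$ is *eventually different* if it agrees with each ground model real only finitely often.

**Theorem 3** ([1, Theorem 19]). *The following are equivalent.*

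- (a) *$\mathbb M(\mathcal F)$ adds no eventually different real.*
- (b) *$\mathcal F^{<\omega}$ is $+$-selective: for any universal families $X_n$ $(n\in\omega)$ there are $a_n\in X_n$ such that $\{a_n:n\in\omega\}$ is universal.*
- (c) *$\mathcal F^{<\omega}$ is $+$-Ramsey: if $T$ is a tree of finite sequences and $\{a:\sigma^\frown a\in T\}$ is universal for every $\sigma\in T$, then some branch of $T$ has universal range.*

The proof in [1] obtains (c) from the theorem that the ground model reals are meager exactly when an eventually different real is added. It also remarks that Pawlikowski's method [5] gives (b)⇒(c) directly. We carry this out, using his selection trick (see also [6, Lemma 6]), so no result on Baire category is needed. In (b)⇒(a) we treat each stem separately, which removes the simultaneous induction over stems in [1].

*Proof.* **(a)⇒(b).** Let $x$ be generic. By density, for each $n$ there is $b_n\in X_n$ with $b_n\subseteq x\setminus n$. Code finite sets by integers. By (a), some sequence $(a_n)\in V$ has $a_n=b_n$ infinitely often. Replacing the terms that are not in $X_n$, we may assume $a_n\in X_n$ for all $n$. Each $F\in\mathcal F$ includes all but finitely many $b_n$, and so includes some $a_n$.

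**(b)⇒(a).** Let $\dot r$ name a member of $\omega^\omega$. Partition $\omega$ into infinite sets $N_{s,m}$, indexed by the finite sets $s$ and the integers $m$. For $n\in N_{s,m}$, let $X_n$ consist of the nonempty finite $a$ with $s<a$ such that some condition with stem $s\cup a$ decides $\dot r(n)$. This family is universal, because the conditions deciding $\dot r(n)$ are dense and open.

Apply (b) on each $N_{s,m}$ separately to select $a_n\in X_n$. Choose $F_n$ and $v(n)$ such that $(s\cup a_n,F_n)\Vdash\dot r(n)=v(n)$. Given $(s,F)$ and $m$, some $n\in N_{s,m}$ has $a_n\subseteq F$. Then $(s\cup a_n,F\cap F_n)$ extends $(s,F)$ and forces $\dot r(n)=v(n)$. So $\dot r$ is forced to agree with $v$ somewhere in each of the disjoint sets $\bigcup_sN_{s,m}$, $m\in\omega$.

**(c)⇒(b).** Use the tree whose successors at level $n$ are given by $X_n$.

**(b)⇒(c).** Enumerate $T$ without repetition as $\sigma_0,\sigma_1,\dots$, starting with the root. Let $X_n$ be the family of finite sets $a$ such that each $\sigma_i$ with $i\le n$ has a successor $\sigma_i{}^\frown b\in T$ with $b\subseteq a$. Taking finite unions shows that $X_n$ is universal. Select $a_n\in X_n$ by (b).

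Choose an increasing $h$, with $h(n)>n$, such that every node $\sigma_i{}^\frown b$ with $i\le n$ and $b\subseteq a_n$ has index at most $h(n)$. Put $L_n=[n,h(n))$. Since $h$ is increasing, any $L_{n'}$ meeting $L_n$ contains the first or the last element of $L_n$. So $L_n$ meets at most two members of any pairwise disjoint family of these intervals.

Let $Z_k$ consist of the unions $\bigcup_{n\in e}a_n$ where $|e|=2k+1$ and the intervals $L_n$, $n\in e$, are pairwise disjoint. It is universal, since every $F\in\mathcal F$ includes infinitely many $a_n$. Select $z_k=\bigcup_{n\in e_k}a_n\in Z_k$ by (b). Recursively choose $m_k\in e_k$ with $L_{m_k}$ disjoint from the $k$ intervals already chosen; at most $2k$ candidates are excluded. Since $a_{m_k}\subseteq z_k$, the family $\{a_{m_k}:k\in\omega\}$ is universal.

List the $m_k$ increasingly as $l_0<l_1<\cdots$, so that $h(l_j)\le l_{j+1}$. Now build a branch from the root. At step $j$ we are at a node of index at most $l_j$, and we append some $b_j\subseteq a_{l_j}$. The new node has index at most $h(l_j)\le l_{j+1}$, so the construction continues. The range $\{b_j:j\in\omega\}$ of this branch is universal. ∎
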